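\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\HH{\mathcal H^2}
\def\LL{\mathcal L}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}
\def\res{\,\llcorner\,}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}.}

\begin{document}
\title[Multiplicity one for lens-shaped domains in $\R^3$]
{Multiplicity one for the curvature evolution of lens-shaped domains in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, triple junctions, contact angle, multiplicity one}
\subjclass[2020]{Primary 53E10; Secondary 35B44, 35R35}

\begin{abstract}
We consider the mean curvature flow of embedded lens-shaped domains in $\R^3$,
regarded as symmetric clusters of three surfaces meeting along a triple curve.
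We prove that, at the first singular time, every blow-up limit has multiplicity
one and is smooth up to the triple curve. Nothing is assumed about convexity,
topology or blow-up rate, and the contact angle is arbitrary. This is the
counterpart, for such clusters, of the theorems of Ilmanen and of Bamler and
Kleiner on closed surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The motion by curvature of interfaces meeting at triple junctions has an
extensive theory in the plane, surveyed in \cite{MNPS}. One configuration
whose evolution is completely understood is the symmetric lens. A convex lens
shrinks to a point with a self-similar profile \cite{SS}, and Bellettini and
Novaga \cite{BN} showed that the same holds for every embedded lens. Their proof
rests on a scale invariant measure of embeddedness, which prevents different
parts of the network from collapsing onto each other in a blow-up. Whether
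blow-ups of general networks have multiplicity one is singled out in
\cite[Section 16]{MNPS} as the main question of the subject; the case of at most
two triple junctions is settled in \cite{MNP}.

Here we pass from curves to surfaces. A lens-shaped domain in $\R^3$ is bounded
by a surface $\Sigma_t$, which meets a plane $\Pi$ at a constant angle $\theta$,
and by the mirror image of $\Sigma_t$. For $\theta=\pi/3$ these two surfaces and
the exterior part of $\Pi$ form a cluster with angles of $120$ degrees. Short
time existence \cite{Fr,DGK}, a local regularity theorem \cite{SW} and a
self-shrinking lens \cite{BHM} are available, while the analysis of singularities
is listed as open in \cite{BHM,MNPS}. As for closed surfaces, one cannot expect
the evolution to stay smooth until extinction, and the first question is whether
blow-up limits are smooth and have multiplicity one. For closed surfaces,
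smoothness is due to Ilmanen \cite{Il} and multiplicity one to Bamler and Kleiner
\cite{BK}; by reflection this covers $\theta=\pi/2$. For mean convex flows with
orthogonal contact see also \cite{EHIZ}.

Our purpose is to answer this question for all other angles. The main result
follows from Theorems \ref{th:S}, \ref{th:flat} and \ref{th:off}.

\begin{thm}\label{th:main}
Let $\theta\in(0,\pi/2)$, and let $(\Sigma_t)_{t\in[0,T)}$ be a compact embedded
mean curvature flow in the upper half-space with contact angle $\theta$, as in
assumption {\rm (A)} of Section \ref{sub:A}. Let $M$ be a blow-up limit of the
associated cluster at time $T$, centered at a point $P$ of the closed half-space.
Then there is a smooth, possibly empty, surface $S$ satisfying
$H=\frac12\langle X,\nu\rangle$ with the following properties.
\begin{itemize}
\item[(i)] If $P\notin\Pi$, then $S$ is properly embedded in $\R^3$ and
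$M=\HH\res S$.
\item[(ii)] If $P\in\Pi$, then $S$ is properly embedded in the open half-space,
where it bounds an open set with trace $\Omega$ on $\Pi$, and
\[
M=\HH\res S+\HH\res S^{\rm sp}+2\cos\theta\,\HH\res(\Pi\setminus\Omega),
\]
where $S^{\rm sp}$ is the mirror image of $S$. Moreover, $S$ extends smoothly up
to $\Pi$ as an immersed surface with boundary and contact angle $\theta$. At most
two sheets pass through a point of $\Pi$, and if there are two, their boundaries
are tangent and have opposite outer normals.
\end{itemize}
The convergence is smooth on compact subsets of $\R^3$ in case {\rm (i)}, and of
$\R^3\setminus\Pi$ in case {\rm (ii)}.
\end{thm}

Obtuse angles are included, by exchanging the two sides of $\Sigma_t$. In
particular the theorem applies to symmetric double bubbles.

\begin{cor}\label{cor}
Under the same assumptions, outside a closed set of Hausdorff dimension at most
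one, $\Sigma_t$ converges smoothly as $t\to T^-$ to an embedded surface disjoint
from $\Pi$. If $\Sigma_t$ has genus zero, every nonzero blow-up limit at a point
$P\notin\Pi$ is a plane, a round sphere or a round cylinder.
\end{cor}

Higher multiplicity could arise in three ways. Several sheets could reach $\Pi$
together at a positive angle; we exclude this by comparing their orientations. A
sheet could flatten onto $\Pi$, and hence onto its mirror image. Finally, two
sheets could merge away from $\Pi$. In the last two cases the thickness of the
collapsing layer is a supersolution of the heat equation, except near small holes
and necks. That these should be negligible, so that the thickness cannot decay at
the parabolic rate, is the idea of \cite{BK}. We implement it without locating the
holes or the necks: we cut them off by a logarithmic function of the \emph{unit
normal}, and use the Gauss map to show that this function almost solves the heat
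equation in $L^1$ (Proposition \ref{pr:sub}). Writing the curvature form as an
exact form is a familiar device, see \cite{MS}. Section \ref{sec:off} uses a
two-point maximum principle in the tradition of \cite{Hu98,An}, with a concave
modulus as in \cite{IL}. From \cite{Il} we take the local Gauss--Bonnet argument,
which we extend to the boundary, and the compactness result recalled as Theorem
\ref{th:Il}. The results of \cite{BK} are not used.

The last section contains two examples; the first shows that double points of the
boundary do occur in (ii). We do not classify the surfaces $S$, and we make no
claim about the flow after time $T$, or about clusters without a plane of symmetry.

We mention finally that another proof of multiplicity one for closed surfaces,
based on a monotone quantity, has recently appeared in \cite{New}. Section
\ref{sec:off} is in a similar spirit. For closed flows its conclusion is of course
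not new; we include it because we need a local statement.

\section{Notation}

We write $X=(x,z)\in\R^2\times\R$, $e:=(0,0,1)$, $\Pi:=\{z=0\}$ and
$\R^3_+:=\{z>0\}$. The open ball of center $Y$ and radius $r$ is $B_r(Y)$, and
$B_r:=B_r(0)$. On a surface with unit normal $\nu$ we use the following notation:
\begin{itemize}
\item[-] $\nabla$ and $\Delta$ are the tangential gradient and the Laplacian;
\item[-] $A:=\nabla\nu$, $H:=\operatorname{tr}A$ and $K:=\det A$, so that
$\Delta X=-H\nu$ and $|A|^2=H^2-2K$;
\item[-] $w:=\langle\nu,e\rangle$, so that $|\nabla z|^2=1-w^2$,
$\nabla w=A\nabla z$ and $\Delta z=-Hw$;
\item[-] $V:=H-\frac12\langle X,\nu\rangle$, $\rho:=(4\pi)^{-1}e^{-|X|^2/4}$ and
$\LL:=\Delta-\frac12\langle X,\nabla\,\cdot\,\rangle$.
\end{itemize}
Integrals on surfaces are taken with respect to $\HH$. A \emph{shrinker} is a
surface with $V=0$, that is, a minimal surface for the metric $\rho\,|dX|^2$. On a
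shrinker
\begin{equation}\label{eq:shr}
\LL z=-z/2,\qquad \LL w=-|A|^2w.
\end{equation}

\subsection{The geometric evolution problem}\label{sub:A}
Throughout the paper $\theta\in(0,\pi/2)$, and the following holds.
\begin{itemize}
\item[(A)] $(\Sigma_t)_{t\in[0,T)}$, $T<+\infty$, is a smooth family of compact
embedded surfaces in $\{z\ge0\}$ with $\partial\Sigma_t=\Sigma_t\cap\Pi$. Each
$\Sigma_t$ is the relative boundary of a relatively open set $E_t\subset\{z\geq0\}$,
with outer unit normal $\nu$. The normal velocity is $-H\nu$, and
$w=\cos\theta$ on $\partial\Sigma_t$.
\end{itemize}
The surface need not be connected, and $E_t$ need not be bounded. Let
$\Omega_t:=E_t\cap\Pi$, with outer normal $\mathbf n$ in $\Pi$, and let $\mu$ be the
outer conormal of $\Sigma_t$. Then
\begin{equation}\label{eq:frame}
\nu=\sin\theta\,\mathbf n+\cos\theta\,e,\qquad
\mu=\cos\theta\,\mathbf n-\sin\theta\,e\qquad\text{on }\partial\Sigma_t.
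\end{equation}

\subsection{The cluster and its rescalings}
The cluster associated with $\Sigma_t$ is the measure
\[
M_t:=\HH\res\Sigma_t+\HH\res\Sigma_t^{\rm sp}
+2\cos\theta\,\HH\res(\Pi\setminus\Omega_t).
\]
Fix $P\in\{z\ge0\}$, and put $\tau:=-\log(T-t)$. We denote by $\Sigma(\tau)$,
$E(\tau)$, $M(\tau)$ the images of $\Sigma_t$, $E_t$, $M_t$ under
$X\mapsto e^{\tau/2}(X-P)$, the weights of the three sheets being unchanged. If
$P\in\Pi$ the plane is left invariant, and we set $U:=\R^3_+$. If $P\notin\Pi$ the
plane and the mirror sheet leave every ball, and we set $U:=\R^3$.

By \eqref{eq:frame} the weighted conormals of the three sheets add up to zero.
Hence no boundary term appears in Huisken's computation \cite{Hu90}: if
$\mathbf V:=\vec H+X^\perp/2$ and $\varphi$ is bounded with bounded gradient,
\begin{equation}\label{eq:mon}
\frac d{d\tau}\int\varphi\rho\,dM(\tau)
=\int\big(\langle D\varphi,\mathbf V\rangle-\varphi|\mathbf V|^2\big)\rho\,dM(\tau).
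\end{equation}
Taking $\varphi=1$, with arbitrary centers and final times, we obtain
\begin{equation}\label{eq:area}
\HH(\Sigma(\tau)\cap B_r(Y))\le Cr^2\quad\text{for all }\tau,r,Y,
\qquad \int^{+\infty}\!\!\int_{\Sigma(\tau)}V^2\rho\,d\tau<+\infty .
\end{equation}
A \emph{blow-up limit} is a weak limit $M$ of $M(\sigma_j)$ with
$\sigma_j\to+\infty$. By \eqref{eq:mon}, we then have $M(\sigma_j')\to M$ whenever
$\sigma_j'-\sigma_j$ is bounded.

We call a sequence $\sigma_j\to+\infty$ \emph{good} if
$\int_{\Sigma(\sigma_j)}V^2\rho\to0$. Using \eqref{eq:area}, we fix once and for
all a good sequence
\[
\tau_n\in[n,n+1].
\]
Every blow-up limit is then the limit of $M(\tau_n)$ along a subsequence.

\subsection{The heat operator}
Let $\Box:=\partial_\tau-\Delta$, where $\partial_\tau$ is taken along the
trajectories with velocity $-H\nu+X/2$. This is the heat operator of $\Sigma_t$ in
the rescaled variables, and
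\begin{equation}\label{eq:box}
\Box X=X/2,\qquad\Box\nu=|A|^2\nu .
\end{equation}
If $\zeta\ge0$ vanishes on $\partial\Sigma(\tau)$, then $\partial_\mu\zeta\le0$, and
the weighted monotonicity formula gives
\begin{equation}\label{eq:L1}
\frac d{d\tau}\int_{\Sigma(\tau)}\zeta\rho\le\int_{\Sigma(\tau)}(\Box\zeta)\rho .
\end{equation}
Assume moreover that $\Box\zeta=0$ on $[\tau,\tau+s]$, that $\zeta(\cdot,\tau)$ is
supported in $B_{R+2}$, and that $e^{s/2}\ge(R+2)^2$. Then
\begin{equation}\label{eq:Linf}
\zeta(X,\tau+s)\le4\int_{\Sigma(\tau)}\zeta\rho\qquad\text{for }|X|\le R .
\end{equation}
Indeed, the same formula centered at $(X,\tau+s)$ bounds the left hand side by the
integral of $\zeta(\cdot,\tau)$ against the two-dimensional heat kernel with center
$e^{-s/2}X$ and time $1-e^{-s}$. On $B_{R+2}$ this kernel is at most $4\rho$.

\subsection{Ilmanen's compactness theorem}
The next statement is the local content of the proof of \cite[Theorem 2]{Il}. It
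is obtained there from Simon's decomposition lemma \cite{Si} and Allard's theorem,
away from the finitely many points where curvature concentrates, and from the
removability of these points.

\begin{thm}\label{th:Il}
Let $\Sigma_j$ be smooth surfaces of bounded genus, properly embedded in an open
set $U\subset\R^3$. Assume that on compact subsets of $U$ their areas and
$\int|A|^2$ are bounded, and $\int V^2\to0$. Then a subsequence converges, as
varifolds, to a smooth shrinker $S$ properly embedded in $U$, with a positive
integer multiplicity on each component. The integral of $|A|^2$ on open sets is
lower semicontinuous under this convergence.
\end{thm}

\section{Blow-up limits}

We first extend the local Gauss--Bonnet estimate of \cite{Il} to the boundary.

\begin{prop}\label{pr:GB}
For every $R\geq1$ there is $C_R$ such that, for all large $\tau$,
\begin{equation}\label{eq:GB}
\int_{\Sigma(\tau)\cap B_R}|A|^2\le C_R\Big(1+\int_{\Sigma(\tau)}V^2\rho\Big).
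\end{equation}
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma(\tau)$. Its genus $g$ and the number $b$ of its boundary curves
do not depend on $\tau$. We may assume that $P\in\Pi$ or that
$\partial\Sigma\cap B_{R+1}=\emptyset$. For almost every $r\in(R,R+1)$ the sphere
$\partial B_r$ is transversal to $\Sigma$ and to $\partial\Sigma$. Let $N(r)$ be the
number of points of $\partial\Sigma\cap\partial B_r$, and let $k(r)$ be the total
absolute curvature of the space curves $\Sigma\cap\partial B_r$.

A boundary component of $D_r:=\Sigma\cap\overline B_r$ is a component of
$\partial\Sigma$, or contains a corner, or is a closed curve on the sphere. By
Fenchel's theorem there are at most $k(r)/2\pi$ of the last kind. Hence
\[
\chi(D_r)\ge-2g-b-N(r)-k(r)/2\pi .
\]
The geodesic curvature of $\partial\Sigma$ in $\Sigma$ is $\cos\theta$ times its signed
curvature in $\Pi$. The set $\partial\Sigma\cap\overline B_r$ consists of at most $b$
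closed curves and of $N(r)/2$ simple arcs in a disc, with end points on its
boundary. Closing each arc along the circle, we see that its total signed curvature
is at most $4\pi$ in modulus. The Gauss--Bonnet theorem now gives
\[
-\int_{D_r}K\le C\big(1+N(r)+k(r)\big).
\]
Let $\varphi=\varphi(|X|)$ be a nonincreasing cutoff function, equal to $1$ on $B_R$
and supported in $B_{R+1}$. We multiply by $-(\varphi^2)'(r)$ and integrate in $r$.
The curvature of $\Sigma\cap\partial B_r$ is at most $(|A|+1/r)/|\nabla|X||$, so by
the coarea formula
\[
-\int_\Sigma\varphi^2K\le C+C\int_{\partial\Sigma}\varphi+C\int_\Sigma\varphi(1+|A|).
\]
Since $\partial_\mu z=-\sin\theta$ and $|\Delta z|\le|H|$, we also have
$\sin\theta\int_{\partial\Sigma}\varphi\le\int_\Sigma(|\nabla\varphi|+\varphi|H|)$. We
conclude by $|A|^2=H^2-2K$, Young's inequality, \eqref{eq:area}, and
$H^2\le2V^2+|X|^2$.
\end{proof}

\begin{prop}\label{pr:lim}
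Let $\sigma_j$ be a good sequence with $M(\sigma_j)\to M$. Then $S:=U\cap\supp M$ is
a smooth shrinker, properly embedded in $U$, and $\int_{S\cap B_R}|A|^2<+\infty$ for
all $R$. Let $\nu_S$ be a unit normal of $S$. Along a subsequence, there are
$m^\pm\ge0$, constant on each component of $S$, such that
\[
\int_{\Sigma(\sigma_j)}\psi(X,\nu)\to\int_S\big(m^+\psi(X,\nu_S)+m^-\psi(X,-\nu_S)\big),
\qquad\psi\in C_c(U\times\mathbb S^2).
\]
Moreover $|m^+-m^-|\le1$. In particular, if $m^+m^-=0$, then $S$ has multiplicity
one and is the boundary in $U$ of the limit of $E(\sigma_j)$.
\end{prop}

\begin{proof}
Theorem \ref{th:Il} applies by \eqref{eq:area} and \eqref{eq:GB}. It gives the first
assertion and the representation of the limit, with measurable $m^\pm$ whose sum is
the multiplicity. The characteristic functions of $E(\sigma_j)$ subconverge in
$L^1_{\rm loc}$ to a characteristic function $\chi$, and
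$-D\chi=(m^+-m^-)\nu_S\,\HH\res S$ in $U$. Thus $\chi$ is locally constant outside
$S$, and $m^+-m^-$ is its jump across $S$.
\end{proof}

The next proposition is the main tool of the paper. It produces subsolutions of
the heat equation which are close to $1$ on most of the sheets with a given
orientation, and which are positive only where the normal is under control.

\begin{prop}\label{pr:sub}
Let $c_0\in(\cos\theta,1)$, $\delta\in(0,1/200)$ and $L>0$. There exist $R\ge1$ and
an integer $\ell\ge L+1$ with the following property. Let $n_j\to+\infty$ and
$I_j:=[\tau_{n_j},\tau_{n_j+\ell}]$. Let $\beta\in C^\infty(\R^3;[0,1])$, and let $N$ be
a smooth unit vector field near $\mathcal K:=\overline B_{R+1}\cap\supp\beta$.
Assume that
\begin{itemize}
\item[(H1)] $|\langle\nu,N\rangle|<c_0$ on $\mathcal K\cap\partial\Sigma(\tau)$ for large
$\tau$;
\item[(H2)] for every $\kappa>0$, the area of
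\[
\mathcal B_\kappa(\tau):=\big\{X\in\mathcal K\cap\Sigma(\tau):\
|\langle\nu,N\rangle|\ge c_0,\ \text{and }|\langle\nu,N\rangle|\le1-\kappa
\text{ or }X\in\supp(1-\beta)\big\}
\]
tends to zero along every good sequence $\sigma_j\in I_j$.
\end{itemize}
Let $F_j\subset\Sigma(\tau_{n_j})$ be closed sets with $\int_{F_j}\rho\le\delta$.
Then there is $\kappa>0$ such that, for large $j$, one can find functions $u^\pm\le1$
of class $C^{2,1}$ on $\Sigma(\tau)$, $\tau\in I_j$, and a closed set
$F_j'\subset\Sigma(\tau_{n_j+\ell})$, containing all points with $|X|\geq R$, such that
\begin{itemize}
\item[(a)] $\Box u^\pm\le0$, and $u^\pm\le0$ on $F_j$ at the initial time;
\item[(b)] wherever $u^\pm>0$, we have $X\in\mathcal K$ and
$\pm\langle\nu,N\rangle>c_0$; in particular $u^\pm\le0$ on $\partial\Sigma(\tau)$;
\item[(c)] $\int_{F_j'}\rho\le\delta/2$, and at the final time $u^\pm\ge9/10$ at all
points outside $F_j'$ where $\beta=1$ and $\pm\langle\nu,N\rangle\ge1-\kappa$.
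\end{itemize}
\end{prop}

\begin{proof}
We divide the proof into four steps.

\step{1} Choice of $R$, $\ell$ and of the cutoff functions.

Let $\varphi_R$ be a cutoff function equal to $1$ on $\overline B_R$, supported in
$B_{R+1}$, with derivatives bounded independently of $R$. By \eqref{eq:box},
$|\Box\varphi_R|\le C|X|$, and $\Box\varphi_R=0$ in $B_R$. Let $\ell$ be the least
integer with $\ell-1\ge\max\{L,4\log(R+2)\}$; the length of $I_j$ lies in
$[\ell-1,\ell+1]$. Put
\[
\omega_R:=(\ell+1)\sup_\tau\int_{\Sigma(\tau)}|\Box\varphi_R|\rho .
\]
By \eqref{eq:area} we can fix $R$ so large that
\begin{equation}\label{eq:R}
\sup_\tau\int_{\Sigma(\tau)\setminus B_R}\rho+40\,\omega_R\le\delta/4 .
\end{equation}

Let $\eta>0$, to be chosen later. Since $(1-c^2)^{-1}$ is not integrable at $c=1$,
there is a nonnegative $p\in C^\infty_c((c_0,1))$ with
\[
\int\frac{p(c)}{1-c^2}\,dc=1,\qquad\int|p'(c)|\,dc\le\eta .
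\]
Define $\gamma(c):=\int_{-1}^cp(c')(1-c'^2)^{-1}dc'$. Choose
$G\in C_c^\infty((c_0,1))$ with $G\ge|p'|$ and $\overline G:=\int G\le2\eta$. Fix also a
nonnegative $G_0\in C^\infty_c((c_0,1))$ with integral $1$, independent of $\eta$. Let
$\kappa>0$ be such that $p$, $G$ and $G_0$ are supported in $(c_0,1-\kappa)$, and set
\[
\varphi:=\beta\varphi_R,\qquad\Psi^\pm:=\varphi\,\gamma(\pm\langle\nu,N\rangle).
\]
By (H1), $\Psi^\pm$ vanish near $\partial\Sigma(\tau)$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{j\to+\infty}\int_{I_j}\int_{\Sigma(\tau)}|\Box\Psi^\pm|\rho\,d\tau
\le\omega_R+C\eta,
\end{equation}
with $C$ independent of $\eta$. It is enough to consider $\Psi^+$. We write
$c:=\langle\nu,N\rangle$.

\step{2} Computation of $\Box\Psi^+$.

We call a function \emph{negligible} if the integral of its modulus over
$\Sigma(\tau)\cap B_{R+1}$, $\tau\in I_j$, tends to zero. By \eqref{eq:area}, $V^2$ is
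negligible. Hence there are $\eps_j\to0$ such that $\int_{\Sigma(\tau)}V^2\rho\le\eps_j$
outside a subset of $I_j$ of measure at most $\eps_j$. It follows from (H2) that
$1_{\mathcal B_\kappa}$ is negligible, and so is $H^21_{\mathcal B_\kappa}$. By
\eqref{eq:GB} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:negl}
(1+|H|)(1+|A|)\,1_{\mathcal B_\kappa}\quad\text{is negligible.}
\end{equation}

From \eqref{eq:box} we get $\Box c=|A|^2c+O(1+|A|)$ and $\nabla c=AN^\top+O(1)$. In two
dimensions $A^2=\frac12|A|^2{\rm Id}+H(A-\frac12H\,{\rm Id})$, so that
\[
|\nabla c|^2=\tfrac12(1-c^2)|A|^2+O\big((1+|H|)(1+|A|)\big).
\]
Since $p'=(1-c^2)\gamma''-2c\gamma'$, we obtain
\[
\Box\gamma(c)=\gamma'\Box c-\gamma''|\nabla c|^2
=-\tfrac12p'(c)|A|^2+O\big((|\gamma'|+|\gamma''|)(1+|H|)(1+|A|)\big).
\]
All terms of $\Box\Psi^+$ which contain derivatives of $\gamma$ or of $\beta$ are
supported in $\mathcal B_\kappa$. Therefore, by \eqref{eq:negl},
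\begin{equation}\label{eq:BoxPsi}
|\Box\Psi^+|\le|\Box\varphi_R|+\tfrac12\varphi\,G(c)|A|^2+\text{negligible}.
\end{equation}

\step{3} Proof of \eqref{eq:claim}.

The function $Q(c):=\int_c^1(G-\overline G\,G_0)$ is supported in $(c_0,1-\kappa)$.
Consider on $\Sigma(\tau)$ the one-form
\[
\alpha:=\frac{Q(c)}{1-c^2}\,\langle N,\nu\times d\nu\rangle .
\]
If $N$ is constant, $\alpha$ is the pull-back by the Gauss map of $Q(c)\,d\phi$, where
$\phi$ is the longitude on $\mathbb S^2$ with pole $N$. Since the area form of the sphere
is $-dc\wedge d\phi$, in that case $d\alpha=(G-\overline G\,G_0)(c)\,K\,d\HH$. In general
there is an additional term, containing one derivative of $N$ and one of $\nu$, which
is $O(|A|)$ and vanishes unless $c_0<c<1-\kappa$. By (H1), the form
$\varphi\rho\,\alpha$ vanishes near the boundary. Stokes' theorem gives
\[
\Big|\int_{\Sigma(\tau)}\varphi\rho\,(G-\overline G\,G_0)(c)\,K\Big|
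\le C'\int_{\mathcal B_\kappa(\tau)}|A|,
\]
where $C'$ may depend on $\eta$ and $N$, but not on $j$. We now use
$|A|^2=H^2-2K$, $2|K|\le|A|^2$ and \eqref{eq:negl}, and find
\[
\int_{I_j}\int_{\Sigma(\tau)}\varphi\rho\,G(c)|A|^2\,d\tau
\le2\eta\,\|G_0\|_\infty\int_{I_j}\int_{\Sigma(\tau)}\varphi\rho\,|A|^2\,d\tau+o(1).
\]
Together with \eqref{eq:GB} and \eqref{eq:BoxPsi}, this proves \eqref{eq:claim}. We fix
$\eta$ so that $40\,C\eta\le\delta/8$.

\step{4} Construction of $u^\pm$.

On $\Sigma(\tau_{n_j})$ choose a smooth $\zeta_0\ge0$, compactly supported in $B_{R+2}$
and away from the boundary, such that $\zeta_0\ge\Psi^++\Psi^-$ on $F_j$ and
$\int\zeta_0\rho\le2\delta$. Let $\zeta_1,\zeta_2\geq0$ be the solutions on $I_j$,
vanishing on $\partial\Sigma(\tau)$, of
\[
\Box\zeta_1=0,\quad\zeta_1(\tau_{n_j})=\zeta_0;\qquad
\Box\zeta_2=|\Box\Psi^+|+|\Box\Psi^-|,\quad\zeta_2(\tau_{n_j})=0 .
\]
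They are of class $C^{2,1}$, since the right hand side is Lipschitz and vanishes near
the boundary. The functions $u^\pm:=\Psi^\pm-\zeta_1-\zeta_2$ satisfy (a) and (b). At
the final time, $\zeta_1\le8\delta<1/20$ in $B_R$ by \eqref{eq:Linf}. Put
\[
F_j':=\{|X|\ge R\}\cup\{\zeta_2\ge1/20\}.
\]
Then (c) follows from \eqref{eq:L1}, Chebyshev's inequality, \eqref{eq:claim} and
\eqref{eq:R}.
\end{proof}

\section{Singularities on the plane of symmetry}

In this section $P\in\Pi$. We first describe the part of a blow-up limit which lies in
the open half-space, and then show that no area is lost on $\Pi$.

\begin{thm}\label{th:S}
In Proposition \ref{pr:lim} we have $m^+m^-=0$. Every component of $S$ reaches $\Pi$,
and $S$ has the boundary behaviour described in Theorem \ref{th:main}\,{\rm (ii)}.
\end{thm}

\begin{proof}
Write $\Sigma_j:=\Sigma(\sigma_j)$. Constants may depend on a radius $R$, which is fixed
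but arbitrary. We divide the proof into six steps.

\step{1} For $Y\in\Pi\cap B_R$ and $0<h\le r\le2$, let $Z:=B_r(Y)\cap\{z<h\}$. Then
\begin{align}
\int_{\Sigma_j\cap Z}|\nabla z|^2&\le C\,hr,\label{eq:tilt}\\
\limsup_{j\to+\infty}\int_{\Sigma_j\cap Z}|w-\cos\theta|\,|\nabla z|^2
&\le C\,h\sqrt{hr}.\label{eq:trace}
\end{align}

Let $\varphi$ be a cutoff function equal to $1$ on $B_r(Y)$, supported in $B_{2r}(Y)$,
with $|D\varphi|\le2/r$. Testing $\Delta z=-Hw$ with $\varphi\min\{z,h\}$, we bound the
left hand side of \eqref{eq:tilt} by $h\int(|\nabla\varphi|+\varphi|H|)\le Chr$. The same
holds with $2r$ in place of $r$.

Next, the vector field $\varphi\,|w-\cos\theta|\,(h-z)^+\nabla z$ vanishes on
$\partial\Sigma_j$. By the divergence theorem,
\[
\int_{\{z<h\}}\varphi\,|w-\cos\theta|\,|\nabla z|^2
\le h\int_{\{z<h\}}\Big((\varphi|A|+2|\nabla\varphi|)|\nabla z|+2\varphi|H|\Big).
\]
The horizontal part of $\nu$ has length $|\nabla z|$, hence
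$|H|\le|V|+C(z+|\nabla z|)$. Now \eqref{eq:trace} follows from the Cauchy--Schwarz
inequality, \eqref{eq:area}, \eqref{eq:GB} and \eqref{eq:tilt}.

\step{2} We have $m^+m^-=0$, and every component $S'$ of $S$ reaches $\Pi$.

Suppose that $m^+$ and $m^-$ are both positive on $S'$. Since
$|w-\cos\theta|+|w+\cos\theta|\ge2\cos\theta>0$, estimate \eqref{eq:trace} gives
\begin{equation}\label{eq:noflux}
\lim_{h\to0}\frac1h\int_{S'\cap B_R\cap\{z<h\}}|\nabla z|^2=0\qquad\text{for every }R.
\end{equation}
This is also true if the closure of $S'$ does not meet $\Pi$. We test $\LL z=-z/2$ on
$S'$ with $\rho\,\varphi_R\min\{(2z/h-1)^+,1\}$, and let $h\to0$. By \eqref{eq:noflux},
\[
\frac12\int_{S'}z\,\varphi_R\,\rho=\int_{S'}\langle\nabla z,\nabla\varphi_R\rangle\rho .
\]
As $R\to+\infty$ we obtain $\int_{S'}z\rho=0$, which is absurd.

From now on we orient $S$ so that $m^+=1$ and $m^-=0$. Then \eqref{eq:trace} holds with
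$S$ in place of $\Sigma_j$.

\step{3} If $X_k\in S$ is bounded and $z(X_k)\to0$, every limit value of $w(X_k)$ belongs
to $\{\cos\theta,1,-1\}$.

The integral of $|A|^2$ on $S\cap B_R\cap\{z<h\}$ tends to zero with $h$. By the curvature
estimate of Choi and Schoen \cite{CS} for minimal surfaces with small total curvature,
applied in balls of radius $z/2$,
\begin{equation}\label{eq:Az}
z|A|\to0\quad\text{as }z\to0,\text{ uniformly on bounded subsets of }S.
\end{equation}
Let $w(X_k)\to w_\infty$ with $|w_\infty|<1$. We dilate $S$ by $1/z(X_k)$ about the
projection $Y_k$ of $X_k$ on $\Pi$. By \eqref{eq:Az}, the sheet through $X_k$ converges,
smoothly on compact subsets of $\R^3_+$, to a half-plane on which $w=w_\infty$. Fix
$\lambda$ so large that $B_{\lambda/2}$ meets the boundary of this half-plane, and apply
\eqref{eq:trace} with $Y=Y_k$, $r=\lambda z(X_k)$ and $h=\eps r$. Dividing by $hr$ we get
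$|w_\infty-\cos\theta|\le C\sqrt\eps$ for every small $\eps$, with $C$ independent of
$\eps$. Hence $w_\infty=\cos\theta$.

\step{4} As $z\to0$ we have $w\to\cos\theta$, uniformly on bounded subsets of $S$.

Otherwise there are $X_k=(x_k,z_k)\in S\cap B_R$ with $z_k\to0$ and $|w(X_k)|\to1$. By
step 3 there is $h_0>0$ such that $|w|\ne(1+\cos\theta)/2$ on
$S\cap B_{R+1}\cap\{z<h_0\}$. Hence there is $r_0>0$, independent of $k$, such that the
sheet through $X_k$ continues as the graph of a uniformly Lipschitz function $f<h_0$ over
the discs centered at $x_k$ of radius at most $r_0$, as long as $f$ stays positive. This
function solves
\[
\Big(\delta_{il}-\frac{f_if_l}{1+|Df|^2}\Big)f_{il}-\frac12\langle x,Df\rangle+\frac f2=0 .
\]
If $f$ tended to zero at a boundary point of such a disc, then $Df$ would tend to zero
there by step 3, contradicting Hopf's lemma. So $f$ is positive on the disc of radius
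$r_0$. By Harnack's inequality, $f\le Cz_k$ on the disc of radius $r_0/2$. Thus the area
of $S\cap B_{R+1}\cap\{z\le Cz_k\}$ does not tend to zero. This is impossible, because
$S\cap B_{R+1}$ has finite area.

\step{5} We have $|A|\le Cz^{-1/2}$ on $S\cap B_R$.

Let $v:=w-\cos\theta$. By step 4, $|\nabla z|$ is bounded below near $\Pi$. There $A$ is
determined by $A\nabla z=\nabla v$ and by its trace, which is bounded. Recalling
\eqref{eq:shr}, for small $h_0$ we have
\begin{equation}\label{eq:v}
|\LL v|\le|A|^2\le C_1(1+|\nabla v|^2),\qquad2C_1|v|\le1
\qquad\text{on }S\cap B_{R+3}\cap\{z<h_0\}.
\end{equation}
It follows that $\LL(\pm v+C_1v^2)\ge-2C_1$. On the other hand, for
$Y\in\Pi\cap B_{R+1}$ and after decreasing $h_0$,
\[
\LL\big(\sqrt z+|X-Y|^2\big)\le-\tfrac14z^{-3/2}|\nabla z|^2+C\le-1
\qquad\text{on }S\cap B_1(Y)\cap\{z<h_0\}.
\]
Since $v\to0$ as $z\to0$, the maximum principle on this set gives
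$|v|\le C(\sqrt z+|X-Y|^2)$. Taking for $Y$ the projection of $X$, we find
$|v|\le C\sqrt z$. By \eqref{eq:Az} and \eqref{eq:v}, $|\LL v|\le C+C|\nabla v|/z$. The
interior gradient estimate, on balls of radius comparable with $z$, yields
$|\nabla v|\le Cz^{-1/2}$, and the claim follows from \eqref{eq:v}.

\step{6} Conclusion.

Let $X\in S\cap B_R$ be close to $\Pi$. After a horizontal rigid motion of the coordinates,
$X$ lies on the $z$-axis and the horizontal part of $\nu(X)$ points in the direction of
$x_1$. Near $X$ the surface is a graph $x_1=f(x_2,z)$. We continue it vertically up to a
small height $r_0$, then horizontally, and then down again. By step 5 the normal changes by
at most $C\sqrt{r_0}$ along these paths. So $f$ is defined on
$(-r_0,r_0)\times(0,r_0)$, with $r_0$ independent of $X$, and is of class $C^{1,1/2}$ up to
$z=0$. By step 4 it satisfies the oblique boundary condition
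\[
f_z=-\cot\theta\,\sqrt{1+f_{x_2}^2}\qquad\text{at }z=0 .
\]
It also solves the quasilinear elliptic equation $V=0$. By Schauder theory for oblique
derivative problems \cite{Li}, $f$ is smooth up to $z=0$. By the area bound, there are
locally finitely many such sheets.

Suppose that two distinct sheets contain the same point of $\Pi$, with normals
$\mathbf n_1,\mathbf n_2$ as in \eqref{eq:frame}. If $\mathbf n_1\neq\pm\mathbf n_2$, the
sheets cross in $\R^3_+$, where $S$ is embedded. If $\mathbf n_1=\mathbf n_2$, they are
ordered graphs over the same half-plane, tangent at a boundary point, which contradicts
Hopf's lemma. Hence $\mathbf n_1=-\mathbf n_2$, and there is no third sheet.
\end{proof}

We now exclude sheets which flatten onto the plane.

\begin{thm}\label{th:flat}
We have
\[
\lim_{h\to0}\ \limsup_{n\to+\infty}\int_{\Sigma(\tau_n)\cap\{z\le h\}}\rho=0 .
\]
\end{thm}

\begin{proof}
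Fix $\delta\in(0,1/200)$ and define
\[
h_n:=\sup\Big\{h>0:\ \int_{\Sigma(\tau_n)\cap\{z\le h\}}\rho\le\delta\Big\}\in(0,+\infty].
\]
We must show that $\liminf h_n>0$. Choose $c_0\in(\cos\theta,1)$, and let $R,\ell$ be given
by Proposition \ref{pr:sub} with $L=2$. It is enough to find $c>0$ such that
\begin{equation}\label{eq:double}
h_{n+\ell}\ge\min\{2h_n,c\}\qquad\text{for all large }n .
\end{equation}
If this fails, there are $n_j\to+\infty$ and numbers $d_j\to0$ with
\begin{equation}\label{eq:contra}
d_j<h_{n_j},\qquad h_{n_j+\ell}<2d_j .
\end{equation}
We may assume that $M(\tau_{n_j})\to M$. Let $S:=\R^3_+\cap\supp M$. By Theorem
\ref{th:S} there is $h_0>0$ such that $|w|<c_0$ on
$S\cap\overline B_{R+1}\cap\{z\le2h_0\}$.

We apply Proposition \ref{pr:sub} with $N=e$ and $F_j=\{z\le d_j\}$, and with a function
$\beta=\beta(z)$ equal to $1$ for $z\le h_0$ and to $0$ for $z\ge2h_0$. Condition (H1) holds
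because $c_0>\cos\theta$. To check (H2), let $\eps\in(0,h_0)$. Along a good sequence
$\sigma_j\in I_j$ we have $M(\sigma_j)\to M$. Hence the area of
$\mathcal B_\kappa\cap\{z\ge\eps\}$ tends to zero, by Proposition \ref{pr:lim} and the choice
of $h_0$. On $\mathcal B_\kappa\cap\{z<\eps\}$ we have $|\nabla z|^2\ge\kappa$, so this set has
area at most $C\eps/\kappa$ by \eqref{eq:tilt}. This proves (H2).

Let $s:=\tau-\tau_{n_j}$. By \eqref{eq:box}, $\Box(e^{-s/2}z)=0$. Properties (a), (b) and the
maximum principle give
\[
u^\pm\le e^{-s/2}z/d_j\qquad\text{for }\tau\in I_j .
\]
At the final time $s\ge2$, so $u^\pm<9/10$ on $\{z\le2d_j\}$. By (c), for large $j$,
\[
\{z\le2d_j\}\subset F_j'\cup\{X\in B_R:\ z\le2d_j,\ |w|<1-\kappa\}.
\]
By \eqref{eq:tilt} the area of the last set tends to zero. Therefore the integral of $\rho$
on $\Sigma(\tau_{n_j+\ell})\cap\{z\le2d_j\}$ is at most $\delta$ for large $j$. This
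contradicts \eqref{eq:contra}.
\end{proof}

\section{Singularities off the plane of symmetry}\label{sec:off}

In this section $P\notin\Pi$. The height $z$ is now replaced by the distance between two
sheets. A power of the Euclidean distance does not satisfy the required inequality when the
chord is inclined at about $45$ degrees, so we modify it slightly. For $D\ne0$ and $|N|=1$,
let $\alpha\in[0,\pi/2]$ be the angle between $D$ and the line $\R N$, and let
$J:=[\pi/8,3\pi/8]$.

\begin{lem}\label{lem:G}
There are $a\in(0,1)$, $\vartheta\in(0,\pi/8)$ and a smooth function $\Gamma(D,N)$,
homogeneous of degree $a$ in $D\neq0$, such that
\[
|D|^a\le\Gamma\le2|D|^a,\qquad\Gamma=|D|^a\quad\text{if }\alpha\notin J,
\]
and with the following properties. Let $T_1,T_2$ be planes whose normal lines make an angle
at most $\vartheta$ with $\R N$.
\begin{itemize}
\item[(i)] There are orthonormal bases $(a_1,a_2)$ of $T_1$ and $(b_1,b_2)$ of $T_2$ with
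\[
\sum_i\partial_D^2\Gamma\,(a_i-b_i,a_i-b_i)\le0 .
\]
\item[(ii)] If $\alpha\in J$, the projection of $\partial_D\Gamma$ on $T_2$ has length at least
$\vartheta\,\Gamma/|D|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $b(\alpha)$ be smooth and supported in the interior of $J$, with $0\le b\le1$ and
$b''(\pi/4)<0$. Set $\Lambda:=\log|D|+\eps b(\alpha)$. Let $\xi$ be a unit vector orthogonal to
$N$ in a plane containing $N$ and $D$, and let $|D|=1$. Then
\[
\Lambda_{NN}=-\cos2\alpha+O(\eps),\qquad\Lambda_{\xi\xi}=\cos2\alpha+O(\eps),\qquad
\Lambda_{NN}+\Lambda_{\xi\xi}=\eps b''(\alpha).
\]
We use the last identity near $\alpha=\pi/4$ and the first two elsewhere. For small $\eps$ we
obtain $\min\{\Lambda_{NN},\Lambda_{\xi\xi}\}<0$ for all $\alpha$. Let $\Gamma:=e^{a\Lambda}$.
Since $\partial_D^2\Gamma=a\Gamma(\partial_D^2\Lambda+a\,\partial_D\Lambda\otimes\partial_D\Lambda)$,
for small $a$ there is $c>0$ such that $\min\{\Gamma_{NN},\Gamma_{\xi\xi}\}\le-c$ when $|D|=1$.

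Suppose that $\Gamma_{NN}\le-c$. Let $\nu_1,\nu_2$ be the unit normals of $T_1,T_2$ which are
close to $N$. Take $a_1=b_1\in T_1\cap T_2$, $a_2=\nu_1\times a_1$ and $b_2=\nu_2\times a_1$.
Then $a_2-b_2$ is parallel to $\nu_1+\nu_2$, and (i) holds if $\vartheta$ is small. Suppose
instead that $\Gamma_{\xi\xi}\le-c$. Take $a_1$ and $-b_1$ close to $\xi$, and $a_2$, $b_2$
close to $N\times\xi$. The sum in (i) is then $4\Gamma_{\xi\xi}+O(\vartheta)<0$.

Finally, $\partial_D\Gamma=a\Gamma|D|^{-1}(D/|D|+O(\eps))$, which gives (ii) for small $\eps$
and $\vartheta$.
\end{proof}

\begin{thm}\label{th:off}
Let $S$ and $m^\pm$ be given by Proposition \ref{pr:lim} along a subsequence of $\tau_n$. Then
$m^+m^-=0$.
\end{thm}

\begin{proof}
Fix $\delta\in(0,1/200)$. We say that $h>0$ is \emph{admissible} at time $\tau$ if there is a
closed set $F\subset\Sigma(\tau)$ with $\int_F\rho\le\delta$ such that
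\begin{equation}\label{eq:adm}
\langle\nu(X),\nu(Y)\rangle>0\qquad\text{for all }X,Y\in\Sigma(\tau)\setminus F
\text{ with }|X-Y|<h .
\end{equation}
Since $\Sigma(\tau)$ is compact and embedded, every small $h$ is admissible. Let
$h_n\in(0,+\infty]$ be the supremum of the admissible numbers at time $\tau_n$. Choose $c_0<1$
with $c_0>\max\{\cos\theta,\cos(\vartheta/2)\}$, and $L$ with $4^{-1/a}e^{L/2}\ge2$. Let
$R,\ell$ be given by Proposition \ref{pr:sub}. We claim that \eqref{eq:double} holds for these
$h_n$. The first three steps prove the claim, and the last one concludes.

\step{1} The two-point function.

If the claim fails, there are $n_j\to+\infty$ and $d_j\to0$ as in \eqref{eq:contra}. We may
assume that $M(\tau_{n_j})$ converges; let $S_*$ be the support of the limit. Let $N$ be a
smooth unit extension of a normal of $S_*$ to a neighbourhood of $S_*\cap\overline B_{R+1}$. Let
$\beta$ be supported in this neighbourhood, and equal to $1$ near $S_*\cap\overline B_{R+1}$.
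Condition (H1) is empty for large $\tau$, and (H2) follows from Proposition \ref{pr:lim}. Let
$F_j$ be a set as in \eqref{eq:adm} for $h=d_j$ at time $\tau_{n_j}$, and let $u^\pm$, $\kappa$,
$F_j'$ be given by Proposition \ref{pr:sub}.

Put $s:=\tau-\tau_{n_j}$. On the pairs $X,Y\in\Sigma(\tau)$ with $u^+(X)>0$ and $u^-(Y)>0$,
define
\[
\Phi:=\big(e^{-s/2}/d_j\big)^a\,\Gamma\big(X-Y,N(X)\big),\qquad
Z:=u^+(X)^2+u^-(Y)^2-1-\Phi .
\]
By (b), these pairs satisfy $X\ne Y$.

\step{2} For large $j$ we have $Z\le0$ for all $\tau\in I_j$.

Let $s=0$. By (a), $X$ and $Y$ do not belong to $F_j$. If $|X-Y|<d_j$, then by (b) and the
continuity of $N$ we have $\langle\nu(X),\nu(Y)\rangle<0$, against \eqref{eq:adm}. Hence
$\Phi\ge1$ and $Z\le0$. Moreover, $\limsup Z\le0$ as $u^+(X)$ or $u^-(Y)$ tends to zero.

Thus, if the assertion is false, for some $\eps>0$ the function $Z-\eps s$ has a positive
maximum at a point $(X,Y,s)$ with $s>0$. Both $X$ and $Y$ are interior points of
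$\Sigma(\tau)$. There $\Phi<1$, so $d:=|X-Y|$ satisfies
\begin{equation}\label{eq:d}
d\le e^{s/2}d_j,\qquad\Phi/d\ge e^{-s/2}/d_j\ge e^{-(\ell+1)/2}/d_j .
\end{equation}
In particular, for large $j$ the tangent planes at $X$ and $Y$ satisfy the assumption of Lemma
\ref{lem:G} with $N=N(X)$. Let $a_i,b_i$ be the bases given there. For $i=1,2$ we move $X$ and
$Y$ simultaneously along the geodesics with velocities $a_i$ and $b_i$. Let $\mathcal E$ be
$\partial_\tau$ minus the sum of the two resulting second derivatives. At the maximum,
$\mathcal EZ\ge\eps$.

On functions of $X$ alone, or of $Y$ alone, $\mathcal E$ coincides with $\Box$. By (a),
$\Box(u^\pm)^2\le-2|\nabla u^\pm|^2$. By \eqref{eq:box}, $\mathcal E(X-Y)=(X-Y)/2$, and by
homogeneity the contribution of this term to $\mathcal E\Phi$ cancels the derivative of
$e^{-as/2}$. Therefore
\[
\eps\le\mathcal EZ\le-2|\nabla u^-(Y)|^2+\sum_i\partial_D^2\Phi\,(a_i-b_i,a_i-b_i)+\mathcal R
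\le-2|\nabla u^-(Y)|^2+\mathcal R,
\]
where $\mathcal R$ collects the terms with derivatives of $N(X)$.

If $\alpha\notin J$, then $\Gamma$ is locally independent of $N$, so $\mathcal R=0$ and we have a
contradiction. If $\alpha\in J$, then $|\mathcal R|\le C\Phi/d$, with $C$ independent of $j$. In
this case the vanishing of the gradient of $Z$ in $Y$ and Lemma \ref{lem:G}\,(ii) give
$2|\nabla u^-(Y)|\ge\vartheta\Phi/d$. Hence
\[
\eps\le-\frac{\vartheta^2}2\Big(\frac\Phi d\Big)^2+C\,\frac\Phi d,
\]
which contradicts \eqref{eq:d} for large $j$.

\step{3} For large $j$, the number $2d_j$ is admissible at time $\tau_{n_j+\ell}$.

Let $F$ be the union of $F_j'$, of $\overline B_R\cap\supp(1-\beta)$ and of
$\mathcal K\cap\{|\langle\nu,N\rangle|\le1-\kappa\}$, all intersected with
$\Sigma(\tau_{n_j+\ell})$. This set is closed. By (c) and Proposition \ref{pr:lim},
$\int_F\rho\le\delta$ for large $j$. At every point outside $F$, one of $u^+$, $u^-$ is at least
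$9/10$. If $u^+(X)\ge9/10$ and $u^-(Y)\ge9/10$, then $\Phi\ge1/2$ by step 2, so that
\[
|X-Y|\ge4^{-1/a}e^{L/2}d_j\ge2d_j .
\]
Hence two points outside $F$ at distance less than $2d_j$ have normals both close to $N$, or
both close to $-N$. This proves \eqref{eq:adm} and contradicts \eqref{eq:contra}. The claim
follows, and with it $\liminf h_n>0$.

\step{4} Conclusion.

Let $0<h<\liminf h_n$, and let $S'$ be a component of $S$. Choose finitely many disjoint closed
balls $B^i$ of diameter less than $h$, centered on $S'$, which cover at least half of
$\int_{S'}\rho$. We take them so small that $\langle\nu_S,\nu_i\rangle>3/4$ on $S'\cap B^i$ for
some unit vectors $\nu_i$. For large $n$, let $F$ be as in \eqref{eq:adm} at time $\tau_n$. For
each $i$, one of the two sets
\[
\Sigma(\tau_n)\cap B^i\cap\{\pm\langle\nu,\nu_i\rangle>3/4\}
\]
is contained in $F$. Passing to the limit along the given subsequence, we find
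\[
\delta\ge\tfrac12\min\{m^+,m^-\}\int_{S'}\rho .
\]
Since $\delta$ is arbitrarily small, $m^+m^-=0$ on $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We obtain $M$ along a subsequence of $\tau_n$, and apply Proposition \ref{pr:lim}. By Theorems
\ref{th:S} and \ref{th:off}, $S$ has multiplicity one and bounds the limit $E$ of $E(\tau_n)$.
This proves (i).

Let $P\in\Pi$. By Theorem \ref{th:flat}, $\HH\res\Sigma(\tau_n)\to\HH\res S$ in the whole of
$\R^3$. The $L^1$ distance, over a disc, between the characteristic function of
$E(\tau_n)\cap\Pi$ and that of the section of $E(\tau_n)$ at height $h$ is at most the area of
$\Sigma(\tau_n)\cap\{z\le h\}$ above the disc. By Theorem \ref{th:flat} again, $E(\tau_n)\cap\Pi$
converges in $L^1_{\rm loc}$ to the trace $\Omega$ of $E$. This gives the formula for $M$, and the
rest of (ii) is Theorem \ref{th:S}.

Finally, the measures converge at all times at bounded distance from $\tau_n$, and in $U$ the
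limit is smooth with multiplicity one. Hence the convergence is smooth in $U$, by White's local
regularity theorem \cite{Wh05}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the stratification theorem of \cite{Wh97}, which only uses the monotonicity formula, for
every $P$ outside a set of Hausdorff dimension at most one some blow-up limit is invariant under
a two-dimensional group of translations. If $P\notin\Pi$, this limit is zero or a plane of
multiplicity one, and by \cite{Wh05} the flow is smooth near $P$ up to time $T$.

If $P\in\Pi$, then $S$ is empty, since otherwise $S$ and $S^{\rm sp}$ would form a corner along
$\Pi$. So the Gaussian density of the cluster at $(P,T)$ is at most $2\cos\theta$. At points of the
triple curve the density is $1+\cos\theta>2\cos\theta$. By upper semicontinuity,
$\partial\Sigma_t$ avoids a neighbourhood of $P$ for $t$ close to $T$. There $\Sigma_t$ is a flow
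without boundary, with Gaussian density zero at $(P,T)$ by Theorem \ref{th:flat}. Hence $\Sigma_t$
avoids a smaller neighbourhood of $P$. The first assertion follows, because the set of points near
which it holds is open.

If $\Sigma_t$ has genus zero and $P\notin\Pi$, smooth convergence shows that any two loops in $S$
have intersection number zero modulo $2$. By Brendle's theorem \cite{Br}, a properly embedded
shrinker with this property is a plane, a round sphere or a round cylinder.
\end{proof}

\section{Examples}

The first example shows that the boundary of $S$ in Theorem \ref{th:main}\,(ii) need not be
embedded.

\subsection{Example 1}
Consider the graph of a smooth radial function on a disc, positive inside, with contact angle
$\theta$, and with $H<0$ along the boundary. By \cite{Fr} it evolves for a short time as a radial
graph over a disc of radius $r(t)$. Since $r'=-H/\sin\theta$, this radius is initially increasing.
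Fix a small $T>0$, and place two copies of the solution with their axes at distance $2r(T)$. Their
union satisfies (A) on $[0,T)$, after discarding an initial time interval if necessary. At time $T$
the two triple curves touch at a point $P$, while the curvature stays bounded. The blow-up limit at
$P$ corresponds to
\[
S=\{z=|x_1|\tan\theta,\ z>0\}.
\]
For $\theta=\pi/3$ the cluster is the product of a line with two lines crossing at $60$ degrees. It
has multiplicity one, and every boundary point of $S$ is a double point.

\subsection{Example 2}
Let $\Sigma_t$ enclose, together with $\Pi$, a bounded region $D_t$ with interior contact angle
$2\pi/3$. Then (A) holds with $\theta=\pi/3$, if $E_t$ is the unbounded region outside $\Sigma_t$.
Now $\Pi\setminus\Omega_t$ is the base of $D_t$, and $M_t$ is a symmetric double bubble with angles of
$120$ degrees. This is the three-dimensional version of the second example in \cite[Section 6]{BN}.
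By Theorem \ref{th:main}, at the first singular time the two outer surfaces cannot collapse onto the
separating wall, which would produce a plane of multiplicity three, nor onto each other outside the
wall, which would produce a plane of multiplicity two.

\end{document}
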